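\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\Proba}{\mathbb P}
\newcommand{\convdis}{\xrightarrow{\ \mathrm d\ }}
\newcommand{\convp}{\xrightarrow{\ \mathrm P\ }}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\coc}{c-occ}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Cat}{Cat}

\title{An inclusion--exclusion approach to random permutations\\ in substitution-closed classes}
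\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borga, Bouvel, F\'eray and Stufler that uniform permutations in a critical substitution-closed class with finite variance converge to a biased Brownian separable permuton. Giving alternating signs to the monotone permutations yields a single recursion for the generating series of pattern occurrences, and at the singularity this recursion becomes the one that defines the limit. A separate counting argument proves their local limit theorem, under criticality alone, and expresses the limiting densities as positive series.
\end{abstract}

\section{Introduction}

\subsection{Random permutations in classes: background and overview}

The usual vocabulary of permutation patterns is recalled in Section~\ref{ssec:notation}.

A basic question about a permutation class is what its large uniform elements look like; see \cite{BFW} for a survey. For separable permutations, Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{BBFGP} found a random limit, the Brownian separable permuton. Together with Maazoun \cite{BBFGMP}, they showed by singularity analysis that a biased version of it is the limit of many substitution-closed classes. Borga, Bouvel, F\'eray and Stufler \cite{BBFS} removed the assumption of analytic continuation by working with decorated Galton--Watson trees, and they also obtained a local limit. A short version of the tree argument for separable permutations can be found in \cite{Stufler}.

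This article reproves both main theorems of \cite{BBFS} under their original hypotheses, without any limit theorem for random trees.
\begin{itemize}
\item The scaling limit (Theorem~\ref{thm:scaling}) follows by induction from a chain rule for pattern occurrences.
\item The local limit (Theorem~\ref{thm:local}) follows from the first two moments of the number of blocks with a given pattern.
\end{itemize}

\subsection{Substitution-closed classes}

Let $\theta$ be a permutation of size $d$. The \emph{substitution} $\theta[\nu_1,\dots,\nu_d]$ is the permutation whose diagram is obtained from that of $\theta$ by inflating the $i$-th point into the diagram of $\nu_i$, for each $i$. A class is \emph{substitution-closed} if it is stable under this operation. A \emph{block} of a permutation is a non-empty interval of positions whose image is an interval. A permutation of size at least $3$ is \emph{simple} if its only blocks are the singletons and the whole set of positions.

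Throughout, $\cC$ is a substitution-closed class. As in \cite{BBFS}, it is assumed to contain $12$ and $21$ and to be \emph{proper}, that is, not to contain all permutations. Its set of simple permutations is $\cS$. The two generating series are written $\cC(z)=\sum_{n\ge1} c_nz^n$ and $\cS(z)=\sum_{d\ge4} s_dz^d$. The radius of convergence $\rho_\cS\in(0,\infty]$ of $\cS$ is positive, because proper classes grow at most exponentially \cite{MT}. Values at $\rho_\cS$ are understood as limits from below.

We call $\cC$ \emph{critical} if
\begin{equation}\label{eq:critical}
\cS'(\rho_\cS)\ge \frac{2}{(1+\rho_\cS)^2}-1 .
\end{equation}
The function $G(u)=(1+u)^2(1+\cS'(u))$ increases from $G(0)=1$. So \eqref{eq:critical} says that there is a unique $\kappa\in(0,\rho_\cS]$ with
\begin{equation}\label{eq:kappa}
G(\kappa)=2 .
\end{equation}
Note that $\kappa\le\sqrt2-1<1$.

\subsection{Permuton convergence}

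A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals \cite{HKMRS}. Permutons carry the weak topology. A permutation $\nu$ of size $n$ defines the permuton $\mu_\nu$ that spreads mass $1/n$ uniformly over each cell $(i,\nu(i))$ of the $n\times n$ grid. The \emph{biased Brownian separable permuton} $\bm\mu^{(p)}$ is a random permuton whose definition is recalled in Section~\ref{ssec:background}.

\begin{theorem}[{\cite[Thm.~1.1]{BBFS}}]\label{thm:scaling}
Assume either that the inequality \eqref{eq:critical} is strict, or that it is an equality and $\cS''(\rho_\cS)<\infty$. If $\bm\nu_n$ is uniform among the permutations of size $n$ in $\cC$, then $\mu_{\bm\nu_n}\convdis\bm\mu^{(p)}$, where
\begin{equation}\label{eq:p}
p=\frac{2(1+\kappa)^3\Occ_{12}(\kappa)+2}{(1+\kappa)^3\cS''(\kappa)+4},
\qquad
\Occ_{12}(u)=\sum_{\alpha\in\cS}\occ(12,\alpha)\,u^{|\alpha|-2}.
\end{equation}
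\end{theorem}

We have $\kappa<\rho_\cS$ in the first case and $\kappa=\rho_\cS$ in the second. The hypothesis therefore means that $\cC$ is critical and $\cS''(\kappa)<\infty$, and we use it in this form. Separable permutations correspond to $\cS=\emptyset$ and $p=1/2$.

\subsection{Local convergence}

For permutations $\pi$ and $\beta$, let $h_\pi(\beta)$ be the number of consecutive occurrences of $\pi$ in $\beta$ that lie in no block of size less than $|\beta|$.

\begin{theorem}\label{thm:local}
Assume that $\cC$ is critical, and let $\rho$ be the radius of convergence of $\cC(z)$. With $\bm\nu_n$ as above, every pattern $\pi$ satisfies
\[
\frac1n\coc(\pi,\bm\nu_n)\convp\gamma_{\pi,\cC}:=\sum_{\beta\in\cC}h_\pi(\beta)\,\rho^{|\beta|-1}\in[0,1].
\]
\end{theorem}

The convergence is \cite[Thm.~1.2]{BBFS}, where the constants are described through an infinite random tree. By \cite[Thm.~2.32]{Borga}, it implies quenched Benjamini--Schramm convergence.

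\subsection{Method of proof and relation to earlier work}

The substitution decomposition of a permutation is unique only if a direct sum is never placed immediately inside a direct sum, and likewise for skew sums. Both earlier proofs have to carry this constraint. In \cite{BBFGMP} it leads to several types of tree series. In \cite{BBFS} it is absorbed by a bijection with forests of packed trees. That proof then uses a giant component theorem for Gibbs partitions, and a refinement of Aldous' skeleton decomposition based on a stable local limit theorem. It ends with parity arguments that recover the signs, and a separate computation of $p$.

We drop the constraint and correct the overcounting by giving the weight $(-1)^d$ to the two monotone permutations of size $d$. For counting permutations, this only gives back the classical relation between $\cC(z)$ and $\cS(z)$ (see \cite{AA,AAK}). The point is that the same weights count pattern occurrences, through the recursion \eqref{eq:chain}. Only its binary terms survive at the singularity, and their two coefficients are proportional to $p$ and $1-p$.

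The plan of extracting expected pattern densities from generating series is that of \cite{BBFGMP}. We need no analytic continuation, because the series of a pattern of size $k\ge2$ blows up with exponent $k-\frac12>1$, or is negligible on that scale. For such exponents, estimates inside the disc of convergence determine the asymptotics of the coefficients. This fact is classical (see Flajolet and Odlyzko \cite{FO}), and we include its proof.

For Theorem~\ref{thm:local} we count blocks by contracting them, as is done for unrestricted permutations in \cite{CLP}. Blocks take the place of the fringe subtrees of \cite{Aldous,BBFS}. The convergence of $c_{n-1}/c_n$ comes from Kesten's argument for self-avoiding walks \cite{Kesten}, which Atapour and Madras \cite{AM} adapted to pattern-avoiding permutations.

Besides textbook analysis, the proofs rely on two general results, both also used in \cite{BBFS}: the substitution decomposition (Theorem~\ref{thm:AA}) and the description of permuton convergence by patterns (Theorem~\ref{thm:criterion}). The results of \cite{BBFS} on Galton--Watson trees are neither used nor reproved.

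\subsection{Outline}

Section~\ref{sec:signed} establishes the recursion and Section~\ref{sec:series} estimates its ingredients. Theorem~\ref{thm:scaling} is proved in Section~\ref{sec:scaling}. The proof of Theorem~\ref{thm:local}, in Section~\ref{sec:local}, needs only Lemma~\ref{lem:radius} from the earlier sections.

\subsection{Basic definitions and notation}\label{ssec:notation}

Permutations are non-empty, and $|\nu|$ is the size of $\nu$. For a set $I$ of positions, $\pat_I(\nu)$ is the permutation with the same relative order as $(\nu(i))_{i\in I}$. If it equals $\pi$, then $\pi$ is a \emph{pattern} of $\nu$ and $I$ is an \emph{occurrence} of $\pi$. The occurrence is \emph{consecutive} if $I$ is an interval. We write $\occ(\pi,\nu)$ and $\coc(\pi,\nu)$ for the numbers of occurrences and of consecutive occurrences. A \emph{class} is a set of permutations closed under taking patterns.

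We set $\oplus_d=12\cdots d$ and $\ominus_d=d\cdots21$. A permutation is \emph{$\oplus$-indecomposable} if it is not of the form $12[\nu_1,\nu_2]$, and \emph{$\ominus$-indecomposable} if it is not of the form $21[\nu_1,\nu_2]$. Random objects are printed in bold. Complex powers take their principal values.

\section{A signed decomposition of permutations}\label{sec:signed}

In this section all series are formal, and criticality is not assumed.

\subsection{Substitution decomposition with signs}

We start from the following standard form of a result of Albert and Atkinson.

\begin{theorem}[{\cite[Prop.~2]{AA}}]\label{thm:AA}
A permutation of size at least $2$ has exactly one expression $\theta[\nu_1,\dots,\nu_m]$ with $m\ge2$ in which one of the following holds:
\begin{itemize}
\item $\theta$ is simple;
\item $\theta=\oplus_m$ and every $\nu_i$ is $\oplus$-indecomposable;
\item $\theta=\ominus_m$ and every $\nu_i$ is $\ominus$-indecomposable.
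\end{itemize}
\end{theorem}

Define weights on $\cC$ by
\[
w(\alpha)=1\quad(\alpha\in\cS),\qquad w(\oplus_d)=w(\ominus_d)=(-1)^d\quad(d\ge2),
\]
and $w(\theta)=0$ for all other $\theta$, including $\theta=1$. Their generating series is
\begin{equation}\label{eq:W}
\cW(u)=\sum_{\theta\in\cC} w(\theta)u^{|\theta|}=\cS(u)+\frac{2u^2}{1+u}.
\end{equation}

\begin{lemma}\label{lem:signs}
Let $\nu\in\cC$ have size at least $2$. The sum of $w(\theta)$ over all expressions $\nu=\theta[\nu_1,\dots,\nu_d]$, with no indecomposability condition, equals $1$.
\end{lemma}

\begin{proof}
Any expression with $\theta=\oplus_d$ and $d\ge2$ refines to one of the second kind in Theorem~\ref{thm:AA}, by splitting each $\nu_i$ into $\oplus$-indecomposable parts. The same holds for $\ominus_d$ and the third kind. Hence, if $\nu$ is of the first kind, the sum has a single non-zero term, equal to $1$. Otherwise, the non-zero terms correspond to the ways of merging the $m$ indecomposable parts of $\nu$ into $d\ge2$ groups of consecutive parts. They add up to
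\[
\sum_{d=2}^m(-1)^d\binom{m-1}{d-1}=1.\qedhere
\]
\end{proof}

\subsection{A chain rule for patterns}

For patterns $\pi$ and $\sigma$, set
\[
\cC_\pi(z)=\sum_{\nu\in\cC}\occ(\pi,\nu)\,z^{|\nu|-|\pi|},
\qquad
\cW_\sigma(u)=\sum_{\theta\in\cC}w(\theta)\occ(\sigma,\theta)\,u^{|\theta|-|\sigma|}.
\]
For the pattern of size one these are the derivatives: $\cC_1=\cC'$ and $\cW_1=\cW'$.

\begin{proposition}\label{prop:chain}
We have
\begin{equation}\label{eq:C}
\cC=z+\cW(\cC),\qquad \cC'=\frac1{1-\cW'(\cC)} .
\end{equation}
For every pattern $\pi$ of size at least $2$,
\begin{equation}\label{eq:chain}
\cC_\pi=\cC'\sum_{r\ge2}\ \sum_{\pi=\sigma[\pi_1,\dots,\pi_r]}\cW_\sigma(\cC)\,\cC_{\pi_1}\cdots\cC_{\pi_r},
\end{equation}
where the inner sum runs over all expressions of $\pi$ as a substitution with $|\sigma|=r$.
\end{proposition}

\begin{proof}
Since $\cC$ is a substitution-closed class, $\theta[\nu_1,\dots,\nu_d]$ belongs to $\cC$ if and only if $\theta,\nu_1,\dots,\nu_d$ all do. By Lemma~\ref{lem:signs}, a sum over the permutations of size at least $2$ in $\cC$ may thus be replaced by a sum over all tuples $(\theta;\nu_1,\dots,\nu_{|\theta|})$ of elements of $\cC$, with weight $w(\theta)$. This gives $\cC-z=\cW(\cC)$, and differentiation gives the rest of \eqref{eq:C}.

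Now count occurrences in the same way. A non-empty set of positions in $\theta[\nu_1,\dots,\nu_d]$ is specified by the set $J=\{j_1<\dots<j_r\}$ of parts that it meets, together with a non-empty set of positions in each $\nu_{j_i}$. Its pattern is $\sigma[\pi_1,\dots,\pi_r]$, where $\sigma=\pat_J(\theta)$ and $\pi_i$ is the pattern selected in $\nu_{j_i}$.

Fix $\theta,\sigma,\pi_1,\dots,\pi_r$, and let $z$ mark the positions that are not selected. There are $\occ(\sigma,\theta)$ choices of $J$. The part $j_i$ contributes $\cC_{\pi_i}$, and each of the other $d-r$ parts contributes $\cC$. Summing over $\theta$, we obtain
\[
\cC_\pi=\sum_{r\ge1}\ \sum_{\pi=\sigma[\pi_1,\dots,\pi_r]}\cW_\sigma(\cC)\,\cC_{\pi_1}\cdots\cC_{\pi_r}.
\]
The term $r=1$ is $\cW'(\cC)\,\cC_\pi$. Moving it to the left and using \eqref{eq:C} proves \eqref{eq:chain}.
\end{proof}

\begin{example}
For separable permutations, $\cC=z+2z^2+6z^3+22z^4+\cdots$ and $\cW_{12}(u)=(1+u)^{-3}$. Hence $\cC_{12}=(\cC'/(1+\cC))^3=1+9z+66z^2+\cdots$. These coefficients are the numbers $\frac12\binom n2c_n$, as symmetry requires.
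\end{example}

\section{The generating series in their disc of convergence}\label{sec:series}

From now on $\cC$ is critical. By \eqref{eq:W},
\begin{equation}\label{eq:Wprime}
1-\cW'(u)=\frac{2-G(u)}{(1+u)^2},\qquad \cW''(u)=\cS''(u)+\frac4{(1+u)^3}.
\end{equation}
In particular $\cW'$ increases strictly from $0$ to $1$ on $[0,\kappa]$.

\subsection{Locating the singularity}

\begin{lemma}\label{lem:radius}
The radius of convergence of $\cC(z)$ is $\rho=\kappa-\cW(\kappa)>0$. Moreover $\cC(\rho)=\kappa$, and $\cC'(x)\to\infty$ as $x\uparrow\rho$.
\end{lemma}

\begin{proof}
With $\rho=\kappa-\cW(\kappa)$, the map $u\mapsto u-\cW(u)$ is an increasing homeomorphism from $[0,\kappa]$ to $[0,\rho]$. Its derivative is positive on $[0,\kappa)$, so its inverse $\psi$ is analytic at each point of $[0,\rho)$. By \eqref{eq:C}, the Taylor series of $\psi$ at $0$ is $\cC$. A series with non-negative coefficients is singular at its radius of convergence (Pringsheim's theorem, \cite[Thm.~IV.6]{FS}). Therefore $\cC$ converges and equals $\psi$ on $[0,\rho)$. As $x\uparrow\rho$ we get $\cC(x)\to\kappa$, and $\cC'(x)\to\infty$ by \eqref{eq:C}. So the radius is exactly $\rho$.
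\end{proof}

Let $D=\{z\in\mathbb C:|z|<\rho\}$. The series $\cC$ is continuous on $\overline D$. Since $c_1,c_2>0$, the triangle inequality gives $|\cC(z)|<\kappa$ on $\overline D\setminus\{\rho\}$. The bound $\occ(\pi,\nu)\le\binom{|\nu|}{|\pi|}$ shows that each $\cC_\pi$ converges in $D$ and that each $\cW_\sigma(u)$ converges for $|u|<\kappa$. Thus \eqref{eq:C} and \eqref{eq:chain} are identities between analytic functions on $D$.

\begin{lemma}\label{lem:bounded}
For every pattern $\pi$ and every $\varepsilon>0$, the function $\cC_\pi$ is bounded on $\{z\in D:|z-\rho|\ge\varepsilon\}$.
\end{lemma}

\begin{proof}
By compactness, $|\cC|\le\kappa'$ on this set for some $\kappa'<\kappa$. So each $\cW_\sigma(\cC)$ is bounded there. The coefficients of $G$ are non-negative, whence $|G(\cC)|\le G(\kappa')<2$. By \eqref{eq:C} and \eqref{eq:Wprime}, $\cC_1=\cC'$ is bounded too. The claim follows from \eqref{eq:chain} by induction on $|\pi|$.
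\end{proof}

\subsection{Behaviour at the singularity}

Assume in this subsection that $\cS''(\kappa)<\infty$. As $\kappa<1$, we then have
\begin{equation}\label{eq:variance}
\sum_{d\ge2}(s_d+2)\binom d2\kappa^{d-2}<\infty .
\end{equation}
Hence $\cW'$, $\cW''$, $\cW_{12}$ and $\cW_{21}$ are continuous on the closed disc $|u|\le\kappa$. Put $b=\cW''(\kappa)>0$.

\begin{lemma}\label{lem:singular}
As $z\to\rho$ in $D$,
\begin{enumerate}
\item[(i)] $1/\cC'(z)\sim\sqrt{2b(\rho-z)}$;
\item[(ii)] $\cW_\sigma(\cC(z))\,\cC'(z)^{2-r}\to0$ for every pattern $\sigma$ of size $r\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=1/\cC'=1-\cW'(\cC)$. As $z\to\rho$, we have $g\to0$ and
\[
(g^2)'=-2g\,\cW''(\cC)\,\cC'=-2\cW''(\cC)\longrightarrow-2b .
\]
Integrating along the segment from $z$ to $\rho$ gives $g(z)^2\sim2b(\rho-z)$. So the continuous function $g(z)/\sqrt{2b(\rho-z)}$ stays close to $\{-1,1\}$ on the connected set $\{z\in D:|z-\rho|<\varepsilon\}$, for small $\varepsilon$. It is positive on $(0,\rho)$, and (i) follows.

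For (ii), write $v=\kappa-\cC(z)$ and $x=|\cC(z)|$. Then $g=\cW'(\kappa)-\cW'(\kappa-v)\sim bv$. Since $\operatorname{Re}(\rho-z)>0$, part (i) shows that $|\arg v|\le\pi/4+o(1)$. Thus, for $z$ close to $\rho$,
\[
\kappa-x=\operatorname{Re}v+O(|v|^2)\ge|v|/2,
\]
and so $g=O(\kappa-x)$. Using $\occ(\sigma,\theta)\le\binom dr\le\binom d2\binom{d-2}{r-2}$ for $|\theta|=d$, we also have
\[
(\kappa-x)^{r-2}\,|\cW_\sigma(\cC(z))|
\le\sum_{d\ge r}(s_d+2)\binom d2\left[\binom{d-2}{r-2}x^{d-r}(\kappa-x)^{r-2}\right].
\]
The bracket is at most $\kappa^{d-2}$ by the binomial theorem. It tends to $0$ as $x\to\kappa$, because $r\ge3$. By \eqref{eq:variance} and dominated convergence, the sum tends to $0$.
\end{proof}

\subsection{Extracting coefficients}

The next lemma is the classical transfer principle mentioned in the introduction.

\begin{lemma}\label{lem:transfer}
Let $a>1$. Let $f$ be analytic in the open unit disc and bounded outside each neighbourhood of $1$. If $(1-z)^af(z)\to L$ as $z\to1$ in the disc, then
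\[
[z^n]f(z)=\big(L/\Gamma(a)+o(1)\big)\,n^{a-1}.
\]
\end{lemma}

\begin{proof}
Since $[z^n](1-z)^{-a}=\binom{n+a-1}{n}\sim n^{a-1}/\Gamma(a)$, we may subtract $L(1-z)^{-a}$ and assume $L=0$. For each $\varepsilon>0$ there is then a constant $K$ such that $|f(z)|\le K+\varepsilon|1-z|^{-a}$ in the whole disc. Take $n\ge2$ and $R=1-1/n$. We have $R^{-n}\le4$, and
\[
|1-Re^{it}|^2=n^{-2}+4R\sin^2(t/2)\ge n^{-2}+t^2/5\qquad(|t|\le\pi).
\]
Cauchy's formula on the circle of radius $R$, with the change of variable $s=nt$, gives
\[
\big|[z^n]f(z)\big|\le4K+\varepsilon\,n^{a-1}\int_{-\infty}^{\infty}(1+s^2/5)^{-a/2}\,ds .
\]
As $a>1$, the integral is finite and $4K=o(n^{a-1})$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{Scaling limits}\label{sec:scaling}

\subsection{Background on permutons}\label{ssec:background}

The \emph{$k$-sample} of a random permuton $\bm\mu$ is the permutation formed by $k$ points that are, conditionally on $\bm\mu$, independent with law $\bm\mu$. Let $\bm I_{n,k}$ be a uniform $k$-element subset of $\{1,\dots,n\}$, independent of everything else.

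\begin{theorem}[{\cite[Thm.~2.5]{BBFGMP}}]\label{thm:criterion}
For each $n$, let $\bm\sigma_n$ be any random permutation of size $n$, and let $\bm\mu$ be a random permuton. Then $\mu_{\bm\sigma_n}\convdis\bm\mu$ if and only if, for every $k$, the pattern $\pat_{\bm I_{n,k}}(\bm\sigma_n)$ converges in distribution to the $k$-sample of $\bm\mu$.
\end{theorem}

Choose uniformly one of the $\Cat_{k-1}=\frac1k\binom{2k-2}{k-1}$ binary plane trees with $k$ leaves. Label its internal vertices independently, by $12$ with probability $p$ and by $21$ otherwise. Put the permutation $1$ at each leaf and perform the substitutions. This produces a random permutation $\bm\tau_k$ of size $k$. By definition, $\bm\mu^{(p)}$ is the random permuton whose $k$-sample has the law of $\bm\tau_k$ for every $k$; see \cite[Sec.~5]{BBFGMP}, and \cite{Maazoun} for its construction from a Brownian excursion.

For $|\pi|=k$, set $B_\pi=\Cat_{k-1}\Proba(\bm\tau_k=\pi)$. This is the total weight of the labelled trees that produce $\pi$, where each label $12$ contributes a factor $p$ and each label $21$ a factor $1-p$. We have $B_1=1$, and splitting a tree at its root gives, for $k\ge2$,
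\begin{equation}\label{eq:B}
B_\pi=p\sum_{\pi=12[\pi_1,\pi_2]}B_{\pi_1}B_{\pi_2}+(1-p)\sum_{\pi=21[\pi_1,\pi_2]}B_{\pi_1}B_{\pi_2}.
\end{equation}

\subsection{Convergence to the biased Brownian separable permuton}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
We first evaluate the binary terms of \eqref{eq:chain}. We have
\[
\cW_{12}(u)=\Occ_{12}(u)+\sum_{d\ge2}(-1)^d\binom d2u^{d-2}=\Occ_{12}(u)+\frac1{(1+u)^3}
\]
and $\cW_{12}+\cW_{21}=\cW''/2$. In view of \eqref{eq:p} and \eqref{eq:Wprime}, this gives
\begin{equation}\label{eq:binary}
\cW_{12}(\kappa)=p\,\frac b2,\qquad \cW_{21}(\kappa)=(1-p)\,\frac b2 .
\end{equation}

Put $F_\pi=\cC_\pi/(\cC')^{2|\pi|-1}$. Then $F_1=1$, and \eqref{eq:chain} reads
\[
F_\pi=\sum_{r\ge2}\ \sum_{\pi=\sigma[\pi_1,\dots,\pi_r]}\cW_\sigma(\cC)\,(\cC')^{2-r}\,F_{\pi_1}\cdots F_{\pi_r}.
\]
This is a finite sum. Let $z\to\rho$ in $D$. The coefficient $\cW_\sigma(\cC)(\cC')^{2-r}$ tends to $0$ if $r\ge3$, by Lemma~\ref{lem:singular}(ii). If $r=2$, it tends to the corresponding value in \eqref{eq:binary}. Comparing with \eqref{eq:B}, we get by induction on $|\pi|$ that
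\[
F_\pi(z)\longrightarrow(b/2)^{|\pi|-1}B_\pi .
\]

Now fix $k\ge2$ and let $|\pi|=k$. By Lemma~\ref{lem:singular}(i),
\[
(1-z/\rho)^{k-1/2}\,\cC_\pi(z)\longrightarrow(2b\rho)^{1/2-k}(b/2)^{k-1}B_\pi .
\]
Together with Lemma~\ref{lem:bounded}, this allows us to apply Lemma~\ref{lem:transfer} to $\cC_\pi(\rho z)$ with $a=k-\frac12>1$. We find
\[
\sum_{\nu\in\cC,\ |\nu|=n}\occ(\pi,\nu)=[z^{n-k}]\,\cC_\pi(z)=\big(A_kB_\pi+o(1)\big)\,\rho^{-n}n^{k-3/2},
\]
where $A_k>0$ is the same for all $\pi$ of size $k$. The left-hand sides add up to $\binom nkc_n$ as $\pi$ ranges over these patterns, and the $B_\pi$ add up to $\Cat_{k-1}$. Dividing by the total, we conclude that
\[
\Proba\big(\pat_{\bm I_{n,k}}(\bm\nu_n)=\pi\big)\longrightarrow\frac{B_\pi}{\Cat_{k-1}}=\Proba(\bm\tau_k=\pi).
\]
The case $k=1$ is trivial, so Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\section{Local convergence}\label{sec:local}

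In this section $\cC$ is critical, and $\cS''(\kappa)$ may be infinite.

\subsection{A law of large numbers for blocks}

Let $N_\beta(\nu)$ be the number of blocks of $\nu$ with pattern $\beta$. Fix $\beta\in\cC$ of size $\ell+1$. Contracting such a block to a point gives a bijection from the permutations of size $n$ in $\cC$ with a marked block of pattern $\beta$ to those of size $n-\ell$ with a marked position. Indeed, its inverse is a substitution. In the same way, two disjoint marked blocks correspond to two distinct marked positions in size $n-2\ell$. Finally, an interval of size $\ell+1$ meets at most $2\ell+1$ intervals of that size, itself included. Hence, for $n>2\ell$,
\begin{equation}\label{eq:moments}
\begin{aligned}
\E[N_\beta(\bm\nu_n)]&=(n-\ell)\,\frac{c_{n-\ell}}{c_n},\\
\E[N_\beta(\bm\nu_n)^2]&\le(n-2\ell)^2\,\frac{c_{n-2\ell}}{c_n}+(2\ell+1)\,\E[N_\beta(\bm\nu_n)].
\end{aligned}
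\end{equation}

\begin{proposition}\label{prop:blocks}
We have $c_{n-1}/c_n\to\rho$, and $\frac1nN_\beta(\bm\nu_n)\convp\rho^{|\beta|-1}$ for every $\beta\in\cC$.
\end{proposition}

\begin{proof}
Put $r_n=c_{n-1}/c_n$. For $\beta=12$ and $n\ge3$, the inequality $\E[N_\beta(\bm\nu_n)]^2\le\E[N_\beta(\bm\nu_n)^2]$ and \eqref{eq:moments} give $(n-1)^2r_n^2\le(n-2)^2r_nr_{n-1}+3(n-1)r_n$. Therefore
\[
r_n\le r_{n-1}+\frac3{n-1}.
\]
Fix $\delta>0$ and let $2\le m<n\le(1+\delta)m$. Each factor of $c_m/c_n=r_{m+1}\cdots r_n$ then lies between $r_n-3\delta$ and $r_m+3\delta$, so that
\[
r_n-3\delta\le(c_m/c_n)^{1/(n-m)}\le r_m+3\delta .
\]
Substitution into $12$ shows that $c_{i+j}\ge c_ic_j$. By Fekete's lemma, $\log c_n=-n\log\rho+o(n)$. The middle term therefore tends to $\rho$ when $m\to\infty$ and $n/m\to1+\delta$. Taking $m=\lceil n/(1+\delta)\rceil$ gives $\limsup r_n\le\rho+3\delta$. Taking $n=\lfloor(1+\delta)m\rfloor$ gives $\liminf r_m\ge\rho-3\delta$. Hence $r_n\to\rho$.

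It now follows from \eqref{eq:moments} that the mean of $\frac1nN_\beta(\bm\nu_n)$ tends to $\rho^{|\beta|-1}$ and that its variance tends to $0$.
\end{proof}

\subsection{From blocks to consecutive patterns}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
A non-empty intersection of blocks is a block. So each interval of positions of $\nu$ lies in a smallest block $J$. The blocks of $\nu$ contained in $J$ correspond exactly to the blocks of $\pat_J(\nu)$. Sorting the consecutive occurrences by their smallest block, we get
\begin{equation}\label{eq:hull}
\coc(\pi,\nu)=\sum_{\beta\in\cC}h_\pi(\beta)\,N_\beta(\nu)\qquad(\nu\in\cC).
\end{equation}

Fix $k\ge1$. We claim that $\sum_{|\pi|=k}\gamma_{\pi,\cC}=1$. Put $\cH_\pi(x)=\sum_{\beta\in\cC}h_\pi(\beta)x^{|\beta|-1}$, so that $\gamma_{\pi,\cC}=\cH_\pi(\rho)$. For $0<x<\rho$, the contraction bijection gives $\sum_{\nu\in\cC}N_\beta(\nu)x^{|\nu|-1}=x^{|\beta|-1}\cC'(x)$. By \eqref{eq:hull},
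\begin{equation}\label{eq:H}
\sum_{\nu\in\cC}\coc(\pi,\nu)\,x^{|\nu|-1}=\cH_\pi(x)\,\cC'(x).
\end{equation}
Since $|\nu|-k\le\sum_{|\pi|=k}\coc(\pi,\nu)\le|\nu|$, it follows that
\[
1-\frac{k\,\cC(x)}{x\,\cC'(x)}\le\sum_{|\pi|=k}\cH_\pi(x)\le1 .
\]
As $x\uparrow\rho$, the left-hand side tends to $1$ by Lemma~\ref{lem:radius}. Monotone convergence proves the claim.

Let $\varepsilon>0$. All terms of \eqref{eq:hull} are non-negative. Keeping a large finite number of them and applying Proposition~\ref{prop:blocks}, we see that, with probability tending to $1$,
\[
\tfrac1n\coc(\pi,\bm\nu_n)\ge\gamma_{\pi,\cC}-\varepsilon\qquad\text{for all $\pi$ of size $k$.}
\]
The left-hand sides add up to at most $1$, and the $\gamma_{\pi,\cC}$ add up to $1$. On the same event we therefore have $\frac1n\coc(\pi,\bm\nu_n)\le\gamma_{\pi,\cC}+k!\,\varepsilon$ for all these $\pi$. This proves the theorem.
\end{proof}

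\begin{example}
The number of descents $\des(\nu)=\coc(21,\nu)$ satisfies $\des(\theta[\nu_1,\dots,\nu_d])=\des(\theta)+\sum_i\des(\nu_i)$. By Lemma~\ref{lem:signs}, the series $E(z)=\sum_{\nu\in\cC}\des(\nu)z^{|\nu|}$ solves
\[
E=\cW'(\cC)\,E+\sum_{\theta\in\cC}w(\theta)\des(\theta)\,\cC^{|\theta|}.
\]
By \eqref{eq:C} and \eqref{eq:H}, the last sum equals $z\cH_{21}(z)$. Letting $z\uparrow\rho$ gives the limiting density of descents in any critical class:
\[
\gamma_{21,\cC}=\frac1\rho\left(\frac{\kappa^2}{(1+\kappa)^2}+\sum_{\alpha\in\cS}\des(\alpha)\,\kappa^{|\alpha|}\right).
\]
For separable permutations, $\kappa=\sqrt2-1$ and $\rho=3-2\sqrt2$, and the formula returns $1/2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AA}
M.~H. Albert and M.~D. Atkinson, Simple permutations and pattern restricted permutations, \emph{Discrete Math.} 300 (2005), 1--15.

\bibitem{AAK}
M.~H. Albert, M.~D. Atkinson and M.~Klazar, The enumeration of simple permutations, \emph{J. Integer Seq.} 6 (2003), Article 03.4.4.

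\bibitem{Aldous}
D.~Aldous, Asymptotic fringe distributions for general families of random trees, \emph{Ann. Appl. Probab.} 1 (1991), 228--266.

\bibitem{AM}
M.~Atapour and N.~Madras, Large deviations and ratio limit theorems for pattern-avoiding permutations, \emph{Combin. Probab. Comput.} 23 (2014), 161--200.

\bibitem{BBFGMP}
F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin, M.~Maazoun and A.~Pierrot, Universal limits of substitution-closed permutation classes, \emph{J. Eur. Math. Soc.} 22 (2020), 3565--3639. arXiv:1706.08333.

\bibitem{BBFGP}
F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin and A.~Pierrot, The Brownian limit of separable permutations, \emph{Ann. Probab.} 46 (2018), 2134--2189. arXiv:1602.04960.

\bibitem{Borga}
J.~Borga, Local convergence for permutations and local limits for uniform $\rho$-avoiding permutations with $|\rho|=3$, \emph{Probab. Theory Related Fields} 176 (2020), 449--531. arXiv:1807.02702.

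\bibitem{BBFS}
J.~Borga, M.~Bouvel, V.~F\'eray and B.~Stufler, A decorated tree approach to random permutations in substitution-closed classes, \emph{Electron. J. Probab.} 25 (2020). arXiv:1904.07135.

\bibitem{BFW}
J.~Borga, V.~F\'eray and P.~Winkler, Permutons, preprint (2026). arXiv:2611.12104.

\bibitem{CLP}
S.~Corteel, G.~Louchard and R.~Pemantle, Common intervals in permutations, \emph{Discrete Math. Theor. Comput. Sci.} 8 (2006), 189--214.

\bibitem{FO}
P.~Flajolet and A.~Odlyzko, Singularity analysis of generating functions, \emph{SIAM J. Discrete Math.} 3 (1990), 216--240.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{HKMRS}
C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira, B.~R\'ath and R.~M. Sampaio, Limits of permutation sequences, \emph{J. Combin. Theory Ser. B} 103 (2013), 93--113.

\bibitem{Kesten}
H.~Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963), 960--969.

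\bibitem{Maazoun}
M.~Maazoun, On the Brownian separable permuton, \emph{Combin. Probab. Comput.} 29 (2020), 241--266. arXiv:1711.08986.

\bibitem{MT}
A.~Marcus and G.~Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{Stufler}
B.~Stufler, Poisson--Dirichlet graphons and permutons, preprint (2026). arXiv:2601.14166.

\end{thebibliography}

\end{document}
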